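\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\At}{\operatorname{At}}

\title{Listing minimal dominating sets of degenerate graphs\\ with FPT delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the minimal dominating sets of a $d$-degenerate graph can be listed with delay $f(d)\cdot n^{O(1)}$. The best previous bound, due to Eiter, Gottlob, and Makino (STOC 2002), was $n^{O(d)}$. We obtain the same delay for the minimal transversals of hypergraphs of strong degeneracy~$d$, and hence of maximum degree~$d$. This answers questions that go back to Conte, Kant\'e, Marino, and Uno and were left open by Bartier, Defrain, and Mc~Inerney.

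Both algorithms are deterministic and use exponential space. They rest on a dictionary which reports the small vertex sets that are compatible with a partial solution. The degeneracy ordering lets us cut each query into pieces so small that there are fewer possible pieces than solutions.

For weak degeneracy, the original hypergraph parameter of Eiter, Gottlob, and Makino, we give a conditional negative answer: delay $f(d)\cdot n^{O(1)}$ would allow us to detect $k$-cliques in time $n^{k/2+O(\sqrt k)}$ for every fixed~$k$.
\end{abstract}

\section{Introduction}

How long must one wait for the next minimal dominating set of a sparse graph? There may be exponentially many such sets, so a listing algorithm is judged by its \emph{delay}, the longest time it spends without producing an output. For $d$-degenerate graphs, the ordered generation method of Eiter, Gottlob, and Makino~\cite{EGM} has delay $n^{O(d)}$. More generally, it lists the minimal transversals of weakly $d$-degenerate hypergraphs with this delay (see Section~\ref{sec:prelim} for definitions).

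Conte, Kant\'e, Marino, and Uno~\cite{CKMU} asked whether the parameter can be removed from the exponent, that is, whether \emph{FPT delay} $f(d)\cdot n^{O(1)}$ is possible, at least under a more restrictive notion of degeneracy or a bound on the maximum degree. Bartier, Defrain, and Mc~Inerney~\cite{BDM} achieved this when the size of the edges is an additional parameter, which for dominating sets means bounding the maximum degree of the graph. Degeneracy alone remained open, for graphs as well as for hypergraphs.

We resolve the question for graphs and for both notions of hypergraph degeneracy. FPT delay is possible for minimal dominating sets of degenerate graphs (Theorem~\ref{thm:dom}) and for minimal transversals of strongly degenerate hypergraphs (Theorem~\ref{thm:strong}). For weakly degenerate hypergraphs it is impossible unless the exponent of exhaustive search can be essentially halved for cliques and for hypercliques of every uniformity (Theorem~\ref{thm:lower}).

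Our approach resembles the method by which Drange, Greaves, Muzi, and Reidl~\cite{DGMR} find patterns in degenerate graphs. They split each neighbourhood along a degeneracy ordering, and then look up how the graph attaches to a small set in a dictionary whose keys are pieces of left neighbourhoods. Ordered generation poses a similar query: which sets of at most $d$ vertices can be added to a partial solution without making any of its members redundant? Here the partial solution may be large, and a single query can encode an instance of \textsc{Multicoloured Independent Set}. We use the left neighbourhoods to cut the query into few pieces and look up each piece in a dictionary. Each piece involves only a small fraction of a \emph{core} of the partial solution, and a core has size logarithmic in the number of solutions. The dictionary is therefore smaller than the output, and we can afford to fill it by brute force. This accounting takes the place of the M\"obius inversion used in~\cite{DGMR}.

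\medskip\noindent\textbf{\textsf{Prior work.}}
Minimal transversals of arbitrary hypergraphs can be listed in output-quasi-polynomial time~\cite{FK}, and listing minimal dominating sets of arbitrary graphs is polynomially equivalent to that task~\cite{KLMN}. Mary~\cite{MaryVC} obtained incremental polynomial time for bounded VC-dimension, with an exponent that grows with the dimension. Recently, Kobayashi, Kurita, and Wasa~\cite{KKW} showed that an output-polynomial algorithm for all hypergraphs would contradict ETH, and Mary~\cite{MaryLB} showed that polynomial delay for edges of size four would contradict SETH. Our lower bound follows their strategy of building a hypergraph that has few minimal transversals unless a given instance is satisfiable, and we claim no priority for the coding gadget that implements it. What we add is control over all prefixes of the edge list, which is needed to bound the degeneracy. We assume neither ETH nor SETH.

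We also use several known tools. Tabulating small subproblems is the method of the Four Russians~\cite{ADKF}, and left neighbourhoods were used as adjacency labels in~\cite{KNR}. Small representative sets are derived from excluded co-matchings and related patterns in~\cite{FPST,CMR}. Buffering the output to even out the delay is standard, see~\cite{CS}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base two. The letter $f$ denotes a computable function which may change from one occurrence to the next. We work on a RAM and store dictionaries as tries, so a dictionary operation takes time polynomial in $n$ and the length of the key. The delay includes the time before the first and after the last output.

A \emph{hypergraph} $\HH$ is a list of $m$ non-empty \emph{edges}, which are subsets of the vertex set $[n]$. A vertex set \emph{hits} a set $P$ of edges if it intersects all of them, and it \emph{spares} $P$ otherwise. The inclusion-minimal sets that hit $P$ are its \emph{minimal transversals}; they form the family $\Tr(P)$. An edge $E$ is \emph{private} to $t\in T$ if $E\cap T=\{t\}$. A set that hits $P$ is minimal exactly if each of its members has a private edge in~$P$.

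For a graph $G$ on $[n]$, let $N^-(v)=\{u\in N(v)\mid u<v\}$ and $N^-[v]=N^-(v)\cup\{v\}$. The graph is \emph{$d$-degenerate} if its vertices can be numbered so that $|N^-(v)|\le d$ for all~$v$. Its minimal dominating sets are the minimal transversals of the hypergraph of closed neighbourhoods~$N[v]$. Throughout, $d\ge1$.

\subsection{Degenerate hypergraphs and ordered generation}

\begin{definition}[Weak and strong degeneracy]
A hypergraph is \emph{weakly $d$-degenerate} if its vertices can be numbered so that each vertex is the maximum of at most $d$ edges. It is \emph{strongly $d$-degenerate} if they can be numbered so that, for each vertex $v$, the edges $E\ni v$ have at most $d$ distinct traces $E\cap[v]$.
\end{definition}

\noindent
As for graphs, suitable numberings are found in polynomial time by choosing the last vertex greedily, so we assume that they are given. A hypergraph of maximum degree $d$ is strongly $d$-degenerate. Once repeated edges are removed, a strongly $d$-degenerate hypergraph is weakly $d$-degenerate. A weakly $d$-degenerate hypergraph has $m\le dn$ edges.

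Let $\HH_i$ consist of the edges contained in $[i]$, so that $\Tr(\HH_0)=\{\emptyset\}$ and $\HH_n=\HH$. For $T\in\Tr(\HH_{i-1})$, let $J_i(T)$ be the set of edges that have maximum $i$ and are disjoint from~$T$. The following facts underlie ordered generation~\cite{EGM}.

\begin{lemma}\label{lem:ordered}
Let $i\in[n]$.
\begin{enumerate}
\item There is a polynomial-time computable injection from $\Tr(\HH_{i-1})$ to $\Tr(\HH_i)$.
\item Every $U\in\Tr(\HH_i)$ equals $T\cup X$ for some $T\in\Tr(\HH_{i-1})$ and $X\in\Tr(J_i(T))$.
\item If $T\in\Tr(\HH_{i-1})$, $X\in\Tr(J_i(T))$, and $U\in\Tr(\HH_i)$ is contained in $T\cup X$, then $U\cap\bigcup J_i(T)=X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), map $T$ to itself if $J_i(T)$ is empty and to $T\cup\{i\}$ otherwise. No edge of $\HH_{i-1}$ contains $i$, so $i\notin T$ and all private edges survive. For (2), choose $T\in\Tr(\HH_{i-1})$ inside $U$ and then $X\in\Tr(J_i(T))$ inside~$U$. Their union hits $\HH_i$ and thus equals~$U$. For (3), every $x\in X$ is the only vertex of $T\cup X$ in some edge of $J_i(T)$, and $T$ is disjoint from all edges of $J_i(T)$.
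\end{proof}

\subsection{Nested hypergraphs and cores}

Our algorithm needs two properties. The first abstracts the splitting of a neighbourhood into its left and right part. Recall that a family is \emph{laminar} if any two of its members are disjoint or comparable.

\begin{definition}[Nested hypergraph]
A \emph{$d$-nested representation} of $\HH$ consists of a laminar family of sets of edges, called \emph{blocks}, a list of at most $d$ blocks for each vertex, and a list of at most $d$ vertices, called \emph{anchors}, for each edge. We require that $x\in E$ if and only if $x$ is an anchor of $E$ or $E$ belongs to a block of~$x$.
\end{definition}

\noindent
The second says that a solution can be recognised from few of its members.

\begin{definition}[Cores]
A \emph{system of cores} for a set family $\mathcal T$ assigns to each $T\in\mathcal T$ a subset $K(T)\subseteq T$ so that, for every set $S$, at most one $T\in\mathcal T$ satisfies $K(T)\subseteq S\subseteq T$.
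\end{definition}

\section{A general listing algorithm}

Both of our algorithms are instances of the following theorem.

\begin{theorem}\label{thm:general}
Let $\HH$ be a weakly $d$-degenerate hypergraph, given with a $d$-nested representation, and let $c\ge1$ be an integer. Suppose that
\begin{enumerate}
\item some family $\mathcal Z\subseteq\Tr(\HH)$, possibly empty, can be listed with delay $n^{O(1)}$, and
\item given $\Tr(\HH_i)$, we can compute in time $n^{O(1)}|\Tr(\HH_i)|$ a system of cores for it in which all cores have size at most $c\log\max\{|\mathcal Z|,|\Tr(\HH_i)|\}$.
\end{enumerate}
Then $\Tr(\HH)$ can be listed with delay $f(d,c)\cdot n^{O(1)}$.
\end{theorem}

\noindent
Most of the work is done by a data structure. Note that the constant $c$ in its exponential term can be chosen freely.

\begin{theorem}\label{thm:ds}
Let $\HH$ be given with a $d$-nested representation, let $J$ be a set of at most $d$ edges, and let $c\ge1$ and $\kappa\le n$ be integers. There is a data structure for the following queries: given at most $\kappa$ sets of edges, report every $X\in\Tr(J)$ that spares each of them. At any moment, if $p$ queries have been started and $s$ answers reported in total, the time spent is at most
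\[
 f(d,c)\cdot(n+m)^{O(1)}\cdot\big(2^{\kappa/c}+p+s\big).
\]
\end{theorem}

\noindent
We first show that the edge sets in a query can be assumed to be small. Let $g=g(d)$ be such that every colouring of the pairs of $[g]$ with $4d^4$ colours has a monochromatic triangle.

\begin{lemma}\label{lem:comatching}
If $\HH$ has a $d$-nested representation, then there are no edges $E_1,\dots,E_g$ and vertex sets $X_1,\dots,X_g$ of size at most $d$ such that $X_a\cap E_b=\emptyset$ exactly when $a=b$.
\end{lemma}
\begin{proof}
Suppose otherwise. Number the vertices of each $X_a$, and also the at most $d^2$ blocks of these vertices. For $a\ne b$, the set $X_a$ intersects $E_b$ for one of $2d^2$ \emph{reasons}: either the $i$th vertex of $X_a$ is the $j$th anchor of $E_b$, or the $i$th block of $X_a$ contains~$E_b$. Colour each pair $a<b$ by a forward reason (for $X_a$ and $E_b$) together with a backward reason (for $X_b$ and~$E_a$). Take a monochromatic triangle and rename its elements $1<2<3$.

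Suppose that the forward reason is of the first kind. Write $x_a$ for the $i$th vertex of $X_a$ and $e_b$ for the $j$th anchor of~$E_b$. Then $x_2=e_3=x_1=e_2$, so $X_2$ intersects $E_2$, a contradiction. The backward case is symmetric, so both reasons are of the second kind. Hence a block of $X_1$ contains $E_2$ and $E_3$ but not $E_1$, and a block of $X_3$ contains $E_1$ and $E_2$ but not~$E_3$. This contradicts laminarity.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\HH$ have a $d$-nested representation. Given a set $P$ of edges, we can compute in time $f(d)(n+m)^{O(1)}$ a set $P'\subseteq P$ of fewer than $g$ edges such that a set of at most $d$ vertices hits $P'$ if and only if it hits~$P$.
\end{lemma}
\begin{proof}
Call $E\in P'$ redundant if no set of at most $d$ vertices outside $E$ hits $P'\setminus\{E\}$. Deleting a redundant edge does not change which sets of size at most $d$ hit~$P'$. Starting from $P'=\emptyset$, insert the edges of $P$ one by one, and after each insertion delete redundant edges one at a time until none is left. At that point $|P'|<g$ by Lemma~\ref{lem:comatching}. To test for redundancy, group the vertices by their incidences with the at most $g$ edges of $P'$ and try all choices of at most $d$ groups.
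\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
As the blocks are laminar, we can number the edges from $1$ to $m$ so that every block is an interval. The \emph{label} of a vertex $x$ is a sequence of $2d+1$ numbers, namely $x$ itself and the endpoints of its blocks, padded with zeros. The \emph{label} of an edge consists of its number and its anchors. Whether $x\in E$ is determined by the outcomes of comparing the entries of the two labels. All entries lie in $\{0,\dots,R\}$, where $R=n+m$. Put
\[
 a=d(2d+1)\qquad\text{and}\qquad C=c\cdot\big(a(g+3)+d\big)\cdot\lceil\log(R+3)\rceil .
\]
The data structure is a dictionary $Q$, which is initially empty and is kept between queries. Consider a query $P_1,P_2,\dots$ By Lemma~\ref{lem:reduce} we may assume that $|P_j|<g$ for all $j$, because the members of $\Tr(J)$ have size at most~$d$.

\smallskip\noindent\textbf{Cutting the query.}
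For each $j$, write down the label entries of all edges in~$P_j$. This gives a multiset of at most $g(d+1)\kappa$ numbers. Sort it and mark the value of every $(\lfloor\kappa/C\rfloor+1)$th element. Also mark all label entries of the edges in~$J$. At most $(d+1)(gC+d)$ values are marked. Partition $\{0,\dots,R\}$ into \emph{slabs}: each marked value forms a slab by itself, and each maximal interval of unmarked values is an \emph{open} slab. An open slab contains at most $\lfloor\kappa/C\rfloor$ elements of the multiset.

Two vertices belong to the same \emph{class} if their labels lie, entry by entry, in the same slabs. A \emph{cell} is a Cartesian product of at most $d$ classes, so it is described by a sequence of at most $a$ slabs. The cells partition the vertex tuples of length at most~$d$. Since $(\log y)^a\le a^ay$ for $y\ge1$, the number of cells is at most
\[
 (d+1)\big(2(d+1)(gC+d)+1\big)^a\le f(d,c)\cdot R .
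\]
Call $P_j$ \emph{active} in a cell if a label entry of one of its edges lies in an open slab of that cell. At most $a\lfloor\kappa/C\rfloor$ sets are active in any cell.

\smallskip\noindent\textbf{Answering the query.}
Fix a cell, and let $E$ be an edge of $J$ or of an inactive~$P_j$. For each label entry $\theta$ of $E$, every slab of the cell either equals $\{\theta\}$ or does not contain~$\theta$. Therefore all tuples of the cell have, position by position, the same incidences with~$E$. Call a tuple \emph{eligible} if it hits $J$, each of its positions is the only one to meet some edge of $J$, and it spares every inactive~$P_j$. The first two conditions say that the tuple lists a member of $\Tr(J)$ without repetition. Either all tuples of the cell are eligible or none is, so we test one and discard the cell if it fails.

If the cell is not discarded and no set is active, we report all of its tuples. Otherwise we form a \emph{key}, which consists of the endpoints of the slabs of the cell followed by the active sets. We must report the tuples of the cell that spare all active sets, and this list depends only on the key. If the key is not yet in $Q$, we compute the list by trying all tuples of the cell and store it in~$Q$. We then read the list from~$Q$. Each answer occurs as at most $d!$ tuples, and we suppress repetitions within a query using a second dictionary.

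\smallskip\noindent\textbf{Running time.}
Apart from computing new entries of $Q$, we spend time $f(d,c)R^{O(1)}$ per query and per answer. If $\kappa<C$, then no set is ever active and $Q$ stays empty. So let $\kappa\ge C$. A key is a word over $\{0,\dots,R\}$ and a separator symbol, of length at most
\[
 2a+(g+1)\,a\kappa/C\le a(g+3)\kappa/C .
\]
Each key is evaluated at most once, by trying at most $n^d\le(R+3)^{d\kappa/C}$ tuples. Over all queries, the number of tuples tried is therefore at most
\[
 (R+3)^{(a(g+3)+d)\kappa/C}\le 2^{\kappa/c}. \qedhere
\]
\end{proof}

\noindent
It remains to combine the data structure with ordered generation. We only check that the \emph{core} of a partial solution keeps its private edges. This lets some non-minimal extensions through, but each of them will be charged to a different solution.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We maintain a dictionary $\mathcal D$ of the members of $\Tr(\HH)$ found so far. We first insert $\mathcal Z$ and then compute $\Tr(\HH_0),\dots,\Tr(\HH_n)$ in turn. Whenever we find a member of some $\Tr(\HH_i)$, we map it into $\Tr(\HH)$ by the injections of Lemma~\ref{lem:ordered}(1) and insert the image into~$\mathcal D$. Thus, for every $i$, the number of members of $\Tr(\HH_i)$ processed so far is at most~$|\mathcal D|$.

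Suppose that $\Tr(\HH_{i-1})$ is known. Compute its system of cores and let $\kappa$ be the largest size of a core. By assumption, $2^{\kappa/c}\le|\mathcal D|$. For each of the at most $2^d$ sets $J$ of edges with maximum $i$, we run one \emph{round} with a fresh copy of the data structure of Theorem~\ref{thm:ds}. In this round, for each $T\in\Tr(\HH_{i-1})$ with $J_i(T)=J$, we pose the query consisting of the sets
\[
 P_t=\{E\in\HH_i\mid E\cap T=\{t\}\},\qquad t\in K(T).
\]
For each answer $X$, we greedily shrink $T\cup X$ to some $U\in\Tr(\HH_i)$ and record~$U$.

Every $U\in\Tr(\HH_i)$ is recorded. Indeed, write $U=T\cup X$ as in Lemma~\ref{lem:ordered}(2). The sets $T$ and $X$ are disjoint and each $t\in T$ has a private edge with respect to $U$, so $X$ spares every~$P_t$. Hence $X$ is reported for $T$, and shrinking leaves $T\cup X$ unchanged.

Within one round, distinct pairs $(T,X)$ yield distinct sets~$U$. By Lemma~\ref{lem:ordered}(3), the set $X=U\cap\bigcup J$ is determined by~$U$. For $t\in K(T)$, the set $X$ spares $P_t$, so $t$ is the only vertex of $T\cup X$ in some edge of $\HH_i$ and must belong to~$U$. Consequently $K(T)\subseteq U\setminus X\subseteq T$, which determines~$T$.

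At any moment, then, a round has posed at most $|\mathcal D|$ queries and received at most $|\mathcal D|+1$ answers. There are at most $2^dn$ rounds. By Theorem~\ref{thm:ds}, there is a computable bound $B=f(d,c)n^{O(1)}$ such that the whole computation has at all times used at most $B(|\mathcal D|+1)$ steps.

Finally, we append each new member of $\mathcal D$ to a queue and output one element of the queue after every $2B$ steps. After $2Bj$ steps we have $|\mathcal D|\ge2j-1\ge j$, so an element is available whenever one is due. When the computation ends, we output the rest of the queue.
\end{proof}

\section{Concrete applications}

\subsection{Listing minimal dominating sets}

The cores will come from a vertex cover. It is known that matchings in degenerate graphs contain large induced matchings (see for example~\cite{KPSX}), and this ties the size of a vertex cover to the number of solutions.

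\begin{lemma}\label{lem:matching}
Given a matching with $\nu$ edges in a $d$-degenerate graph, we can list at least $2^{\nu/(4d)}$ distinct minimal dominating sets with polynomial delay.
\end{lemma}
\begin{proof}
Say that two matching edges conflict if an edge of the graph joins them. The endpoints of any $s$ matching edges span at most $2ds$ edges, so there are at most $(2d-1)s$ conflicts among them. The conflict graph is thus $(4d-2)$-degenerate, and we greedily find an induced matching with $\mu\ge\nu/(4d)$ edges. Each of the $2^\mu$ ways to pick one endpoint per edge gives an independent set, which we extend to a maximal one. The resulting sets are distinct, and maximal independent sets are minimal dominating sets.
\end{proof}

\begin{lemma}\label{lem:domcores}
Let $W$ be a vertex cover of $G$ and let $\HH$ be the hypergraph of closed neighbourhoods of~$G$. Then $\Tr(\HH_i)$ has a system of cores of size at most $|W|$, each computable in polynomial time.
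\end{lemma}
\begin{proof}
Let $K(T)$ consist of $T\cap W$ and of those $t\in T\setminus W$ that have a private edge $N[u]\in\HH_i$ with $u\in W$. Such a vertex $u$ lies in $W\setminus T$ and serves only one $t$, so $|K(T)|\le|W|$. Suppose that $K(T)\subseteq S\subseteq T$. We show that $S$ determines $T$ by proving
\[
 T\setminus S=\{u\notin W\mid N[u]\in\HH_i\text{ and }N[u]\cap S=\emptyset\}.
\]
Let $t\in T\setminus S$ and let $N[u]\in\HH_i$ be private to~$t$. As $t\notin K(T)$, neither $t$ nor $u$ lies in the vertex cover~$W$. They are therefore not adjacent, so $u=t$ and $t$ belongs to the right-hand side. Conversely, let $u$ belong to the right-hand side. All its neighbours lie in $W$ and $T\cap W\subseteq S$, so $T$ contains no neighbour of~$u$. Since $T$ intersects $N[u]$, we have $u\in T\setminus S$.
\end{proof}

\begin{theorem}\label{thm:dom}
The minimal dominating sets of a $d$-degenerate graph on $n$ vertices can be listed with delay $f(d)\cdot n^{O(1)}$.
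\end{theorem}
\begin{proof}
Let $\HH$ be the hypergraph of closed neighbourhoods. If $v$ is the maximum of $N[u]$, then $u\in N^-[v]$, so $\HH$ is weakly $(d+1)$-degenerate. Moreover,
\[
 x\in N[u]\iff x\in N^-(u)\ \text{ or }\ u\in N^-[x].
\]
We thus obtain a $(d+1)$-nested representation by taking $N^-(u)$ as the anchors of $N[u]$, and the singletons $\{N[u]\}$ with $u\in N^-[x]$ as the blocks of~$x$.

Compute a maximal matching, say with $\nu$ edges, and let $\mathcal Z$ be the family given by Lemma~\ref{lem:matching}. The endpoints of the matching form a vertex cover, so Lemma~\ref{lem:domcores} provides cores of size at most $2\nu\le8d\log|\mathcal Z|$. Now apply Theorem~\ref{thm:general} with $c=8d$.
\end{proof}

\subsection{Listing transversals under strong degeneracy}

Here we find cores by a one-sided variant of the halving argument from learning theory~\cite{Littlestone}. It needs a vertex that occurs in some solution but is absent from many.

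\begin{lemma}\label{lem:split}
Let $\HH$ be strongly $d$-degenerate and let $\mathcal S\subseteq\Tr(\HH)$ have at least two members. Then some vertex lies in at least one and at most $\frac d{d+1}|\mathcal S|$ members of~$\mathcal S$.
\end{lemma}
\begin{proof}
Call a vertex \emph{mixed} if it lies in some but not all members of~$\mathcal S$. Let $v$ be the largest mixed vertex, and fix $T_0\in\mathcal S$ with $v\notin T_0$. For each $T\in\mathcal S$ containing $v$, choose an edge $E_T$ private to $v$, and group these sets $T$ by the trace $E_T\cap[v]$. There are at most $d$ groups.

Consider a member $T$ of a group and choose $w\in T_0\cap E_T$. Then $w\ne v$ and hence $w\notin T$. So $w$ is mixed, and $w<v$. It follows that $w$ lies in the common trace of the group, and therefore no member of the group contains~$w$. The sets that avoid $v$ form one further group. We have partitioned $\mathcal S$ into at most $d+1$ groups, each of which avoids a mixed vertex. The vertex avoided by the largest group is as required.
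\end{proof}

\begin{theorem}\label{thm:strong}
The minimal transversals of a strongly $d$-degenerate hypergraph on $n$ vertices without repeated edges can be listed with delay $f(d)\cdot n^{O(1)}$.
\end{theorem}
\begin{proof}
The hypergraph is weakly $d$-degenerate. For each vertex $v$ and each of the at most $d$ traces $F=E\cap[v]$ that contain $v$, let $\{E'\in\HH\mid E'\cap[v]=F\}$ be a block of~$v$. If $v\le v'$, then a block of $v'$ is either contained in a given block of $v$ or disjoint from it. So we have a $d$-nested representation without anchors.

Each $\HH_i$ is strongly $d$-degenerate as well. To compute cores, start with $\mathcal S=\Tr(\HH_i)$ and with all cores empty. If $|\mathcal S|\ge2$, find a vertex $w$ as in Lemma~\ref{lem:split} by counting, and add it to the core of each member of $\mathcal S$ that contains it. Then recurse separately on the members with and without~$w$. The recursion has depth at most $n$, so it takes time $n^{O(1)}|\Tr(\HH_i)|$.

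Any two sets are separated at some point by a vertex that lies in the core of one and outside the other. Hence we obtain a system of cores. Whenever the core of $T$ grows, the family containing $T$ shrinks to at most $\frac d{d+1}$ times its size, so $|K(T)|\le(d+1)\log|\Tr(\HH_i)|$. Apply Theorem~\ref{thm:general} with $\mathcal Z=\emptyset$ and $c=d+1$.
\end{proof}

\begin{corollary}
The minimal transversals of a hypergraph of maximum degree $\Delta$, with edges of any size, can be listed with delay $f(\Delta)\cdot n^{O(1)}$.
\end{corollary}

\subsection{Listing transversals under weak degeneracy}

Without further assumptions, plain ordered generation is fixed-parameter tractable if we accept a running time that is quadratic in the number of solutions.

\begin{observation}\label{obs:quadratic}
The minimal transversals of a weakly $d$-degenerate hypergraph can be listed in total time $f(d)\cdot n^{O(1)}\cdot|\Tr(\HH)|^2$.
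\end{observation}
\begin{proof}
For each $i$ and each $T\in\Tr(\HH_{i-1})$, try all $X\in\Tr(J_i(T))$. These sets are listed by grouping the vertices according to their incidences with $J_i(T)$. By parts (1) and (3) of Lemma~\ref{lem:ordered}, there are at most $|\Tr(\HH)|$ choices for $T$ and, given $T$, at most $|\Tr(\HH)|$ choices for~$X$.
\end{proof}

\noindent
Any improvement of the exponent $2$ would speed up constraint satisfaction in general. An instance of \emph{$\rho$-CSP} consists of variables over a common domain and of constraints, each given as a table of allowed assignments to a \emph{scope} of at most $\rho$ variables. In the remainder of this section, $n$ is the size of the domain and $\|\HH\|$ is the total size of a hypergraph.

\begin{theorem}\label{thm:lower}
Let $\gamma\ge1$, and suppose that the minimal transversals of weakly $d$-degenerate hypergraphs can be listed in total time $f(d)\cdot\|\HH\|^{O(1)}\cdot|\Tr(\HH)|^\gamma$. Then, for every fixed $\rho\ge2$, instances of $\rho$-CSP with $\ell$ variables can be decided in time $f(\ell)\cdot n^{\gamma\ell/2+O(\sqrt\ell)}$.
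\end{theorem}
\begin{proof}
We may assume that the variables are $u_1,\dots,u_k$ and $x_1,\dots,x_k$, where $k=\lceil\ell/2\rceil$, and that $n\ge3$. After merging constraints with equal scopes, their number is $\lambda\le(2k+1)^\rho$. Put $t=\lceil\sqrt k\,\rceil$ and $r=(\rho+1)t$, and let $q$ be the least prime with $q\ge\max\{\lambda,n^{1/t}\}$. By Bertrand's postulate, $q^k\le f(k)n^{\sqrt k}$. Identify the domain values with distinct polynomials of degree less than $t$ over $\mathbb F_q$, and the constraints with distinct elements of~$\mathbb F_q$. Two distinct values $a,b$ then satisfy $a(h)=b(h)$ for at most $t-1$ constraints~$h$.

\smallskip\noindent\textbf{Construction.}
Let $A$ be the set of pairs $(h,\alpha)$, where $h$ is a constraint and $\alpha$ assigns values to the $u$-variables in its scope. For $l\in[k]$, let $B_l$ contain a vertex $(l,b)$ for each value $b$, and put $B=B_1\cup\dots\cup B_k$. An \emph{atom} is either a singleton subset of $A$ or a set $B_l^b=B_l\setminus\{(l,b)\}$. For $S\subseteq A\cup B$, let $\At(S)$ be the set of atoms contained in~$S$. We say that a set $Y$ of atoms
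\begin{itemize}
\item \emph{clashes} if two of its atoms give some $u_j$ distinct values $a$ and $b$, and \emph{clashes at $h$} if this happens with $a(h)\ne b(h)$;
\item \emph{accepts $h$} if $h$ allows an assignment $(\alpha,\beta)$ such that $Y$ contains $\{(h,\alpha)\}$ and, for each $x_l$ in the scope of $h$, the atom $B_l^{\beta(x_l)}$;
\item is \emph{forbidden} if it clashes and, for every constraint $h$, it clashes at $h$ or accepts~$h$.
\end{itemize}
These properties pass to supersets. A clashing pair clashes at all but at most $t-1$ constraints, and each remaining constraint needs at most $\rho+1$ atoms. A minimal forbidden set therefore has at most $2+(t-1)(\rho+1)\le r$ atoms.

Fix an order on the atoms. Let $Y_1,\dots,Y_m$ be the minimal forbidden sets in colexicographic order, in which $Y$ precedes $Y'$ if the largest atom of their symmetric difference belongs to~$Y'$. Put $E_i=\bigcup Y_i$, and note that $E_i\subseteq S$ if and only if $Y_i\subseteq\At(S)$. The hypergraph $\HH$ has the vertex set $A\cup B\cup\{z_1,\dots,z_{m+1}\}$ and the edges
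\[
 E_i\cup\{z_1,\dots,z_i\}\quad(i\in[m])
 \qquad\text{and}\qquad
 B_l\cup\{z_1,\dots,z_{m+1}\}\quad(l\in[k]).
\]
Placing $z_1,\dots,z_{m+1}$ last, in this order, shows that $\HH$ is weakly $k$-degenerate. There are at most $\lambda n^\rho+kn$ atoms, so $\HH$ can be constructed in time $f(k)n^{O(\sqrt k)}$.

Call $T\in\Tr(\HH)$ \emph{plain} if $T\subseteq A\cup B$. The complements $S=(A\cup B)\setminus T$ of the plain transversals are exactly the maximal subsets of $A\cup B$ that contain no $E_i$ and no~$B_l$. Call a plain transversal \emph{accepting} if $\At(S)$ accepts every constraint.

\begin{claim}\label{cl:correct}
An accepting transversal exists if and only if the instance is satisfiable.
\end{claim}
\begin{proof}
Let $S$ be the complement of an accepting transversal. Since $\At(S)$ is not forbidden, it does not clash, and so it gives each $u_j$ at most one value. Since $B_l\not\subseteq S$, it contains at most one atom $B_l^b$ for each~$l$. The assignments that witness acceptance therefore agree with one another and combine to a solution.

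Conversely, take a solution. Let $S_0$ contain, for each constraint $h$, the vertex $(h,\alpha)$ that agrees with the solution, and for each $l$ the set $B_l^b$, where $b$ is the value of~$x_l$. Then $\At(S_0)$ accepts all constraints and does not clash. So $S_0$ contains no $E_i$ and no $B_l$, and any maximal superset with this property is the complement of an accepting transversal.
\end{proof}

\begin{claim}\label{cl:plain}
At most $\lambda q^kn^{k+\rho}$ plain transversals are not accepting.
\end{claim}
\begin{proof}
Let $S$ be the complement of such a transversal. There is a constraint $h$ which $\At(S)$ neither accepts nor clashes at: if $\At(S)$ clashes, this holds because it is not forbidden, and otherwise any unaccepted constraint will do. Choose $w_1,\dots,w_k\in\mathbb F_q$ such that every value $a$ which $\At(S)$ gives to $u_j$ satisfies $a(h)=w_j$.

By maximality, $S$ omits exactly one vertex of $B_l$ if $x_l$ is outside the scope of~$h$. It omits at most two vertices of any $B_l$, since otherwise we could add one without changing $\At(S)$. This leaves at most $n^{k+\rho}$ choices for $S\cap B$. Again by maximality, $S\cap A$ consists of all vertices whose values agree with $w_1,\dots,w_k$ at $h$ and which, together with $\At(S\cap B)$, do not accept~$h$. So $h$, the $w_j$, and $S\cap B$ determine~$S$.
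\end{proof}

\begin{claim}\label{cl:prefix}
For each $i\in[m+1]$, the edges $E_1,\dots,E_{i-1}$ have at most $f(k)n^{k+2\rho r}$ minimal transversals.
\end{claim}
\begin{proof}
If $i\le m$, write $Y_i=\{y_1>\dots>y_p\}$, where $p\le r$. For $s\in[p]$, let $I_s$ be the set of atoms smaller than $y_s$, and let $R_s=I_s\cup\{y_1,\dots,y_{s-1}\}$. A set of atoms precedes $Y_i$ exactly if it is contained in some~$R_s$. If $i=m+1$, put $Y_i=\emptyset$ and $p=1$, and let $R_1=I_1$ be the set of all atoms. In both cases, $S\subseteq A\cup B$ contains none of $E_1,\dots,E_{i-1}$ if and only if none of the sets $\At(S)\cap R_s$ is forbidden. We count the maximal sets $S$ with this property by recording three pieces of data.

First, for each $s$ we record why $\At(S)\cap R_s$ is not forbidden. If it does not clash, we put $h_s=*$, with the conventions that $a(*)=a$ and that no set accepts~$*$. Otherwise $h_s$ is a constraint which it neither accepts nor clashes at. There are at most $(\lambda+1)^r$ choices.

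Second, we record $S\cap B$. By maximality, $B_l\subseteq S$ unless $x_l$ lies in the scope of some~$h_s$. This leaves at most $\rho r$ sets $B_l$, and as before $S$ omits at most two vertices of each. There are at most $n^{2\rho r}$ choices.

Third, for all $j$ and $s$ we record a value $w_{j,s}$ such that every value $a$ which $\At(S)\cap R_s$ gives to $u_j$ satisfies $a(h_s)=w_{j,s}(h_s)$. By the choice of $h_s$, any one of these values $a$ can serve as $w_{j,s}$. Let $c_j$ be the value given to $u_j$ by the smallest atom of $\At(S)$ that mentions $u_j$, or an arbitrary value if there is no such atom. If an atom of $\At(S)\cap I_s$ mentions $u_j$, then the smallest one lies in the initial segment $I_s$ as well, and we take $w_{j,s}=c_j$. We do the same if no atom of $\At(S)\cap R_s$ mentions~$u_j$. In the remaining case we take the value from an atom of~$Y_i$. There are thus at most $n^k(r+1)^{kr}$ choices.

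These data determine~$S$. Let $S'$ consist of $S\cap B$ and of all vertices $(h,\alpha)\in A$ that satisfy the following for every $s$ with $\{(h,\alpha)\}\in R_s$: each value $\alpha(u_j)$ agrees with $w_{j,s}$ at $h_s$, and the atom $\{(h,\alpha)\}$ together with $\At(S\cap B)\cap R_s$ does not accept~$h_s$. Then $S'$ depends only on the recorded data, and $S\subseteq S'$. Because acceptance involves only one vertex of $A$, each $h_s$ still shows that $\At(S')\cap R_s$ is not forbidden. By maximality, $S=S'$.
\end{proof}

Now let $T\in\Tr(\HH)$ not be plain, and let $i$ be least with $z_i\in T$. The vertex $z_i$ lies in all edges except the first $i-1$, so $T\setminus\{z_i\}$ is a minimal transversal of $E_1,\dots,E_{i-1}$. By the three claims, if the instance is unsatisfiable, then
\[
 |\Tr(\HH)|\le M:=(m+1)f(k)n^{k+2\rho r}+\lambda q^kn^{k+\rho}\le f(k)\,n^{k+O(\sqrt k)} .
\]
Run the assumed algorithm on $\HH$ for the time it is allowed when there are $M$ solutions. If it does not finish, the instance is satisfiable. If it finishes, we decide the instance by looking for an accepting transversal in its output, using Claim~\ref{cl:correct}. The total time is $f(k)n^{\gamma k+O(\sqrt k)}$.
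\end{proof}

\noindent
FPT delay gives $\gamma=1$, and finding a $k$-clique in a $\rho$-uniform hypergraph is a $\rho$-CSP with $k$ variables.

\begin{corollary}
If the minimal transversals of weakly degenerate hypergraphs can be listed with FPT delay, then $k$-cliques in $n$-vertex graphs, and in $\rho$-uniform hypergraphs for every fixed $\rho$, can be detected in time $f(k)\cdot n^{k/2+O(\sqrt k)}$.
\end{corollary}

\noindent
For comparison, the clique algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{NP} has exponent $\omega k/3+O(1)$, where $\omega\ge2$ is the exponent of matrix multiplication. For $\rho\ge3$, the hyperclique hypothesis~\cite{LVW} asserts that the exponent $k$ cannot be lowered at all. Under this hypothesis, Theorem~\ref{thm:lower} excludes every $\gamma<2$, so the exponent in Observation~\ref{obs:quadratic} is optimal.

\section{Conclusion}

The degeneracy can be removed from the exponent of the delay for minimal dominating sets of degenerate graphs and for minimal transversals of strongly degenerate hypergraphs. Both results are unconditional. For weakly degenerate hypergraphs, a quadratic dependence on the number of solutions suffices, and it is necessary under the hyperclique hypothesis.

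Our algorithms store the solutions they find, whereas ordered generation with delay $n^{O(d)}$ needs only polynomial space. We do not know whether FPT delay and polynomial space can be achieved together. We have also made no attempt to optimise the function $f$, which is large because of the Ramsey argument in Lemma~\ref{lem:comatching}.

\end{document}
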